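\documentclass{amsart}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\rz}{\mathbb{R}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title[The Dressed Electron]{A Short Construction of the Dressed Electron of
  the Regularized Electron-Positron Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We consider the nonlinear equation by which Lieb and Siedentop defined a
  self-consistent normal ordering for the electron-positron field with Coulomb
  interaction. They solved it by a contraction argument for small
  $\alpha\log(\Lambda/m_0)$, where $\Lambda$ is the ultraviolet cutoff, and
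  proved an inequality that compares the renormalized mass with the bare mass
  $m_0$. We obtain these results, with better constants, from one integration
  by parts and the law of cosines. One further use of the Schwarz inequality
  removes the smallness condition: for every coupling constant and every
  cutoff there is exactly one solution with a positive mass term, iteration
  converges to it, and the mass inequality holds.
\end{abstract}

\maketitle

\section{Introduction\label{s:intro}}

The normal ordered Hamiltonian of the electron-positron field is defined only
after one has decided which spinors in $L^2(\rz^3)\otimes\cz^4$ describe
electrons. The customary choice is the positive spectral subspace of the free
Dirac operator $D_0=\boldsymbol\alpha\cdot\bp+m_0\beta$. Lieb and Siedentop
\cite{LS} proposed to use instead the positive spectral subspace of a
\textit{dressed} operator $A$, which includes the quadratic terms generated by
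normal ordering the Coulomb interaction. These terms depend on $A$ itself, and
in momentum space the condition of self-consistency is
\begin{equation}\label{scf}
  A(\bp)=D_0(\bp)+\frac{\alpha}{4\pi^2}\int_{|\bq|<\Lambda}d\bq\,
  \frac{\sgn A(\bq)}{|\bp-\bq|^2}.
\end{equation}
The fine structure constant $\alpha$, the cutoff $\Lambda$, and the bare mass
$m_0$ are positive throughout, and all functions are Borel measurable.

Write $\bp=u\omega$ with $u\geq0$ and a unit vector $\omega$. One looks for a
solution of the form $A(\bp)=g_1(u)\,\boldsymbol\alpha\cdot\omega+g_0(u)\beta$,
with $\bg=(g_0,g_1):[0,\Lambda]\to\rz^2$. Then $\sgn A=A/|\bg|$, where
$|\cdot|$ is the Euclidean length. We fix $\omega$, put $v:=|\bq|$ and
$t:=\omega\cdot\bq/v$, and introduce on the ball $|\bq|<\Lambda$ the finite
positive measure
\[
  d\mu_u:=\frac{\alpha}{4\pi^2}\frac{d\bq}{|u\omega-\bq|^2}.
\]
Equation \eqref{scf} becomes $\bg=T(\bg)$, where $T=(T_0,T_1)$ is given by
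\begin{equation}\label{T}
  T_0(\bg)(u)=m_0+\int\frac{g_0(v)}{|\bg(v)|}\,d\mu_u,\qquad
  T_1(\bg)(u)=u+\int t\,\frac{g_1(v)}{|\bg(v)|}\,d\mu_u .
\end{equation}
This is the map of \cite{LS}. There the integration over $t$ is carried out
and expressed through the Legendre functions $Q_0$ and $Q_1$.

To recall what is proved in \cite{LS}, let
$Y:=\alpha\arsinh(\Lambda/m_0)/\pi$ and
\[
  S_{\epsilon,\delta}:=\{\bg \mid m_0\leq g_0(u)\leq(1+\delta)m_0,\
  u\leq g_1(u)\leq(1+\epsilon)u\ \text{ for }0\leq u\leq\Lambda\}.
\]
If $Y<9/50$, $\epsilon\geq50Y/(9-50Y)$, and $\delta\geq Y/(1-Y)$, then $T$
leaves $S_{\epsilon,\delta}$ invariant. If also $(2+\epsilon+\delta)Y<1$, it is
a contraction there in the sup norm, and this gives a unique fixed point for
$Y<1/7$ (Lemma~1, Theorem~1, and Corollary~1 of \cite{LS}). In the same range
the fixed point obeys the mass inequality $g_0(u)/m_0>g_1(u)/u$ for $u>0$
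(Theorem~2 of \cite{LS}).

A second construction is due to Hainzl, Lewin, and Solovej \cite{HLS} (see also
Esteban, Lewin, and S\'er\'e \cite[Theorem~30]{ELS}). For $\alpha<4/\pi$ and
any $\Lambda$ they show that the Hartree-Fock energy per unit volume has a
unique minimizer, and that it yields a solution of \eqref{scf} with
$u\leq g_1\leq ug_0/m_0$.

Our purpose is to give a short proof of all the statements just quoted from
\cite{LS}. The point is to leave the angular integral unevaluated, and to
estimate $\bg$ as a vector rather than by components. We find that $T$ is a
contraction with constant $Y$ as soon as $Y<1$. Existence, uniqueness, and the
mass inequality turn out to need \textit{no} condition on $\alpha$ or
$\Lambda$.

No result of \cite{LS} or \cite{HLS} is assumed. We do keep two ideas of
\cite{LS} besides the fixed point formulation: bounding a convolution by its
value at the origin, and deriving the mass inequality from an invariant set.
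The weight that removes the smallness condition is borrowed from hyperbolic
geometry. The last section describes its earlier uses and compares the three
proofs.

\section{The Angular Integration\label{s:angle}}

Let $\vartheta$ be the angle between $\omega$ and $\bp-\bq$. We need two facts
about $\mu_u$.

\begin{lemma}\label{kernel}
  Let $f$ be bounded on $[0,\Lambda]$ and let $u\geq0$. Then
  \begin{equation}\label{parts}
    \int t\,v f(v)\,d\mu_u=u\int\sin^2\!\vartheta\,f(v)\,d\mu_u .
  \end{equation}
  If $f$ is also nonnegative and nonincreasing, then
  \begin{equation}\label{origin}
    \int f(v)\,d\mu_u\leq\int f(v)\,d\mu_0
    =\frac\alpha\pi\int_0^\Lambda f(v)\,dv .
  \end{equation}
\end{lemma}
\begin{proof}
  Put $N:=|\bp-\bq|^2=u^2+v^2-2uvt$, so that $\sin^2\vartheta=v^2(1-t^2)/N$.
  For $v\neq u$ we integrate by parts, with $(t^2-1)/2$ as the primitive of
  $t$:
  \[
    \int_{-1}^1\frac{vt}{N}\,dt=u\int_{-1}^1\frac{v^2(1-t^2)}{N^2}\,dt
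    =u\int_{-1}^1\frac{\sin^2\vartheta}{N}\,dt .
  \]
  Integration against $\alpha v^2f(v)\,dv/2\pi$ gives \eqref{parts}.

  For \eqref{origin}, set $f=0$ beyond $\Lambda$. The two factors in
  \[
    \int_{\rz^3}\left(\frac1{|\bq|^2}-\frac1{|\bp-\bq|^2}\right)
    \bigl(f(|\bq|)-f(|\bp-\bq|)\bigr)\,d\bq
  \]
  have the same sign. By the substitution $\bq\mapsto\bp-\bq$, this
  nonnegative integral equals
  $2\int(|\bq|^{-2}-|\bp-\bq|^{-2})f(|\bq|)\,d\bq$.
\end{proof}

With $E(v):=(m_0^2+v^2)^{1/2}$, the choices $f=1$ and $f=1/E$ in \eqref{origin}
give
\begin{equation}\label{bounds}
  \int d\mu_u\leq\frac{\alpha\Lambda}{\pi},\qquad
  \int\frac{d\mu_u}{E}\leq\int\frac{d\mu_0}{E}=Y .
\end{equation}
(From now on we omit the argument $v$ under integral signs.) Next, write
$g_0(u)=m_0\,a(u)$ and $g_1(u)=u\,b(u)$. If $g_0\geq m_0$ and $b$ is bounded,
\eqref{parts} turns \eqref{T} into
\begin{equation}\label{twins}
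  T_0(\bg)(u)=m_0\left[1+\int\frac{a}{|\bg|}\,d\mu_u\right],\quad
  T_1(\bg)(u)=u\left[1+\int\sin^2\!\vartheta\,\frac{b}{|\bg|}\,d\mu_u\right].
\end{equation}
Thus $a$ and $b$ are transformed by the same rule, apart from the factor
$\sin^2\vartheta$.

\section{Construction of the Dressed Electron\label{s:dress}}

Let $X$ be the set of bounded $\bg:[0,\Lambda]\to\rz^2$ with $g_0\geq m_0$. It
is complete in the norm $\|\bg\|:=\sup_u|\bg(u)|$, and $S_{\epsilon,\delta}$ is
a closed subset. By \eqref{T} and \eqref{bounds}, $T$ maps $X$ into itself and
\begin{equation}\label{M}
  m_0\leq T_0(\bg)\leq M:=m_0+\alpha\Lambda/\pi .
\end{equation}

\begin{lemma}\label{box}
  If $Y<1$ and $\epsilon,\delta\geq Y/(1-Y)$, then
  $T(S_{\epsilon,\delta})\subset S_{\epsilon,\delta}$.
\end{lemma}
\begin{proof}
  On $S_{\epsilon,\delta}$ we have $|\bg|\geq E$. The two integrals in
  \eqref{twins} are nonnegative, and by \eqref{bounds} they are at most
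  $(1+\delta)Y\leq\delta$ and $(1+\epsilon)Y\leq\epsilon$, respectively.
\end{proof}

\begin{theorem}\label{contract}
  For $\bg,\bh\in S_{\epsilon,\delta}$,
  \begin{equation}\label{small}
    \|T(\bg)-T(\bh)\|\leq Y\|\bg-\bh\| ,
  \end{equation}
  so that $T$ is a contraction of $S_{\epsilon,\delta}$ under the conditions of
  Lemma~\ref{box}. Moreover, whatever the value of $Y$, we have for
  $\bg,\bh\in X$ and $n\geq1$
  \begin{equation}\label{all}
    \|T^n(\bg)-T^n(\bh)\|\leq\frac{M}{m_0}\,\kappa^n\,\|\bg-\bh\|,
    \qquad\kappa:=1-\frac{m_0}{M}<1 .
  \end{equation}
\end{theorem}
\begin{proof}
  For nonzero vectors $\bx$ and $\by$ the law of cosines gives
  \begin{equation}\label{cos}
    \left|\frac{\bx}{|\bx|}-\frac{\by}{|\by|}\right|^2
    =\frac{2|\bx||\by|-2\,\bx\cdot\by}{|\bx||\by|}
    \leq\frac{|\bx-\by|^2}{|\bx||\by|}.
  \end{equation}
  By \eqref{T}, $T(\bg)-T(\bh)$ is the integral of the vector
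  $\bg/|\bg|-\bh/|\bh|$ with its second component multiplied by $t$. Since
  $|t|\leq1$,
  \begin{equation}\label{key}
    |T(\bg)(u)-T(\bh)(u)|\leq
    \int\frac{|\bg-\bh|}{\sqrt{|\bg||\bh|}}\,d\mu_u .
  \end{equation}
  On $S_{\epsilon,\delta}$ the denominator is at least $E$, and \eqref{small}
  follows from \eqref{bounds}.

  Now let $\bg,\bh\in X$ satisfy $|\bg-\bh|\leq c\sqrt{g_0h_0}$ on
  $[0,\Lambda]$ for some constant $c$. By \eqref{key}, the Schwarz inequality,
  and \eqref{M}, we have at every $u$
  \begin{align*}
    |T(\bg)-T(\bh)|
    &\leq c\int\sqrt{\frac{g_0}{|\bg|}}\sqrt{\frac{h_0}{|\bh|}}\,d\mu_u\\
    &\leq c\sqrt{(T_0(\bg)-m_0)(T_0(\bh)-m_0)}
    \leq\kappa c\sqrt{T_0(\bg)\,T_0(\bh)} .
  \end{align*}
  Each application of $T$ therefore replaces $c$ by $\kappa c$. We start with
  $c=\|\bg-\bh\|/m_0$ and, after $n$ steps, bound the square root by $M$. This
  is \eqref{all}.
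\end{proof}

Since $50Y/(9-50Y)\geq Y/(1-Y)$ for $Y<9/50$, the hypotheses of \cite{LS} imply
those of Lemma~\ref{box}. The choice of norm on $\rz^2$ does not matter for
this comparison. With the maximum or the sum of the moduli of the components,
the constant in \eqref{small} is at most $\sqrt2\,Y<(2+\epsilon+\delta)Y$.

\begin{corollary}\label{fixed}
  For all $\alpha,\Lambda,m_0>0$ there is exactly one fixed point of $T$ in
  $X$. It is the uniform limit of $T^n(\bh)$ for every $\bh\in X$. Hence it
  lies in every nonempty closed invariant subset of $X$, and in particular in
  $S_{\epsilon,\delta}$ under the conditions of Lemma~\ref{box}.
\end{corollary}
\begin{proof}
  By \eqref{all} with $\bg=T(\bh)$, the sequence $T^n(\bh)$ has summable
  increments. Its limit is a fixed point, because $T$ is continuous by the case
  $n=1$. Two fixed points coincide by \eqref{all} as $n\to\infty$.
\end{proof}

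Any solution of $\bg=T(\bg)$ with $g_0>0$ belongs to $X$, by \eqref{T} and
\eqref{bounds}. Uniqueness thus holds among all solutions with a positive mass
term.

\section{Properties of the Renormalized Mass\label{s:mass}}

\begin{theorem}\label{mass}
  For all $\alpha,\Lambda,m_0>0$ the fixed point satisfies
  \begin{equation}\label{ineq}
    \frac{g_0(u)}{m_0}>\frac{g_1(u)}{u}\qquad\text{for all }u>0 .
  \end{equation}
  (For $u>\Lambda$ we take \eqref{T} as the definition of $\bg(u)$.)
\end{theorem}
\begin{proof}
  The set $C:=\{\bg\in X\mid 0\leq g_1(u)\leq u\,g_0(u)/m_0\}$ is closed and
  contains $(m_0,u)$. For $\bg\in C$ we have $0\leq b\leq a$ and $a\geq1$, so
  $0\leq b\sin^2\vartheta<a$ for almost every $\bq$. By \eqref{twins}, $T(\bg)$
  then belongs to $C$ and satisfies \eqref{ineq}. The fixed point lies in $C$
  by Corollary~\ref{fixed}, and it is its own image.
\end{proof}

This completes the proof of the results quoted from \cite{LS}.

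In \cite{LS} the wave function renormalization $Z$ and the renormalized mass
$m$ are read off from $A(\bp)\approx Z^{-1}(\boldsymbol\alpha\cdot\bp+m\beta)$
at small momenta, i.e.,
\[
  Z^{-1}:=\lim_{u\to0+}g_1(u)/u,\qquad m:=Z\,g_0(0).
\]
Passing to the limit in \eqref{ineq} would give only $m\geq m_0$, but
\eqref{twins} shows more.

\begin{corollary}\label{gap}
  The limit $Z^{-1}$ exists, and
  \[
    1<Z^{-1}\leq1+\tfrac23Y,\qquad g_0(0)\geq(1+Y)\,m_0 .
  \]
  In particular, $m\geq m_0(3+3Y)/(3+2Y)>m_0$.
\end{corollary}
\begin{proof}
  At the fixed point, the brackets in \eqref{twins} are $a(u)$ and $b(u)$. The
  integrals in them are the values at $u\omega$ of convolutions of bounded,
  compactly supported functions with the locally integrable kernels
  $|\bk|^{-2}$ and $|\omega\times\bk|^2|\bk|^{-4}$. Hence they are continuous
  in $u$. At $u=0$ we have $\sin^2\vartheta=1-t^2$, whose spherical mean is
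  $2/3$, so
  \[
    \frac{g_0(0)}{m_0}=1+\int\frac{a}{|\bg|}\,d\mu_0,\qquad
    Z^{-1}=1+\frac23\int\frac{b}{|\bg|}\,d\mu_0 .
  \]
  Since $\bg\in C$, \eqref{twins} gives $1\leq b\leq a$. From
  $|\bg|^2=m_0^2a^2+v^2b^2$ we then get $0<b/|\bg|\leq1/E\leq a/|\bg|$, and
  \eqref{bounds} finishes the proof.
\end{proof}

The quantities $1+Y$ and $1+\frac23Y$ agree to leading order with the
expansions of $g_0(0)/m_0$ and $g_1'(0)$ for small $\alpha\log(\Lambda/m_0)$
given by Sok \cite[Appendix~A]{Sok}.

\section{Interpretation of the Proof\label{s:disc}}

In \cite{LS} three separate estimates are needed. The invariance of
$S_{\epsilon,\delta}$ is proved by splitting the ball at $|\bq|=2|\bp|$ and
symmetrizing in the outer region. The contraction comes from a mean value
estimate for each component. The mass inequality is reduced, through the
explicit forms of $Q_0$ and $Q_1$, to an inequality for the logarithm. Here the
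single identity \eqref{parts} replaces the first and the third of these, and
\eqref{cos} replaces the second. Both tools are classical in themselves. The
integration by parts is the case $n=1$ of the representation
$Q_n(z)=2^{-n-1}\int_{-1}^1(1-t^2)^n(z-t)^{-n-1}dt$ (Whittaker and Watson
\cite[Chapter~XV]{WW}), and \eqref{cos} is a weak form of the inequality of
Dunkl and Williams \cite{DW}.

The route of \cite{HLS} passes through the existence of a minimizer, its
Euler-Lagrange equation, and Kato's inequality, which accounts for the
condition $\alpha<4/\pi$. None of these is needed here. In fact, existence and
uniqueness in $X$ use nothing about the measures $\mu_u$ except that they are
positive and have bounded total mass. On the other hand, \cite{HLS} identifies
the solution as the state of lowest energy per unit volume, a question that we
do not address.

The weight in the proof of \eqref{all} has a geometric meaning. In the half
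plane $x_0>0$ one has $|\bx-\by|/\sqrt{x_0y_0}=2\sinh(d/2)$, where $d$ is the
hyperbolic distance. The map $T$ normalizes $\bg$, integrates, and adds
$(m_0,u)$. The first two steps do not increase the largest hyperbolic distance
between two functions, and the bare mass decreases it. The same scheme, with
$\zeta\mapsto-1/\zeta$ in place of $\bx\mapsto\bx/|\bx|$, is well known for the
Dyson equation of random matrix theory; see Ajanki, Erd\H{o}s, and Kr\"uger
\cite[Appendix~A]{AEK} and the earlier work cited there. For unit vectors the
square of this quotient is, up to a factor, the function used by J\"ager and
Kaul \cite{JK} to prove uniqueness of harmonic maps into a hemisphere. We are
not aware of an earlier application of this idea to \eqref{scf}.

The hyperbolic argument depends on the sign of the mass. It says nothing about
$m_0=0$, or about solutions for which $g_0$ takes negative values. Also, its
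rate $\kappa$ is close to one when $\alpha\Lambda$ is much larger than $m_0$.
For physical values of the parameters it is therefore \eqref{small} that gives
the useful bound on the speed of the iteration.

\end{document}
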